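\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{mathtools}
\usepackage{tcolorbox}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\searchprob}[3]{%
  \begin{tcolorbox}[colback=white,colframe=black!50,arc=6pt]
  \textsc{#1}\\[0.2ex]
  \textbf{Input:} #2\\[0.2ex]
  \textbf{Goal:} #3
  \end{tcolorbox}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Claim}[Th]{Claim}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\DeclareMathOperator\cost{cost}
\DeclareMathOperator\OPT{OPT}

\title{Making a given matching stable with one minimum cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching chosen by a central authority need not be stable, and it is natural to ask for the cheapest change of preferences that makes it so. B\'erczi, Cs\'aji and Kir\'aly proved that, for agents with capacities and numerical preferences, a change of minimum $\ell_1$-norm can be computed in polynomial time in bipartite graphs, and approximated within a factor of $2$ in general graphs. Their proof shows that the optimum of a family of linear programs is submodular, and then applies algorithms for submodular vertex cover.

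We give an elementary proof that needs neither linear programming nor submodular optimization. The cost incurred at one agent has a closed form, and this turns the bipartite problem into a single minimum cut problem. The $2$-approximation follows by doubling the graph. Weights and bounds on the new values are handled in the same way.

We also include a short proof of the theorem on deleting agents from a roommates instance that is treated in the same paper.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Since the work of Gale and Shapley~\cite{gs}, stability has been the standard requirement on the outcome of a matching market. When the outcome is prescribed, one arrives at an inverse problem: how much do the preferences have to change before no pair of agents wishes to deviate? Each pair outside the matching has to be discouraged at one of its two members. The difficulty is that these choices interact, as one change at an agent may discourage many pairs at once.

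\paragraph{Previous work.}

Boehmer et al.~\cite{boehmer} measured the change by the number of swaps in the preference lists, and solved the bipartite problem with unit capacities by a minimum cut computation. Eiben et al.~\cite{eiben} allowed arbitrary capacities. They split the blocking edges between the two sides, found a formula for the number of swaps needed at one agent, and finished with submodular function minimization.

B\'erczi, Cs\'aji and Kir\'aly~\cite{bck} introduced the model considered here, in which preferences are real numbers and changes are measured in the $\ell_1$-norm.\footnote{Statement numbers and comparisons refer to the arXiv version of~\cite{bck}.} Their main algorithmic result is that the capacitated problem is polynomially solvable in bipartite graphs and $2$-approximable in general graphs~\cite[Theorems~13 and~15]{bck}, also with bounds on the new values and weights on the agents~\cite[Corollary~18 and Remark~19]{bck}. They showed that the factor $2$ is optimal under the Unique Games Conjecture. Their algorithms describe the cost at one agent by a linear program. A case analysis of optimal solutions shows that this cost is submodular, and Hochbaum's results on submodular vertex cover~\cite{hochbaum} are then applied to an auxiliary graph.

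The same paper gives a new proof of a theorem of Tan~\cite{tan90,tan91b}, which determines how many agents must leave a roommates instance before it has a stable matching~\cite[Theorem~4]{bck}.

\paragraph{Our results.}

We prove the main result of~\cite{bck} using nothing but a minimum cut algorithm. An agent discourages a set of pairs by choosing a threshold, lifting its matching edges to that threshold and pushing the unwanted edges down to it. Across each level of the value axis, it therefore moves either all matching edges below the level or all unwanted edges above it. By monotonicity, one threshold makes the cheaper choice at every level simultaneously. So the levels can be treated as independent binary choices, and each becomes a node of a network. This replaces the linear programs, the proof of submodularity and the appeal to~\cite{hochbaum}. The algorithms are strongly polynomial and allow a separate weight for each preference value.

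The ingredients have precedents. Splitting the edges between the two sides is the starting point of both~\cite{eiben} and~\cite{bck}, and a minimum of two counts already occurs in the swap formula of~\cite{eiben}. Working level by level is familiar from isotonic regression, see Hochbaum and Queyranne~\cite{hq}. Expressing a truncated sum as a cut with one extra node is a known device, see Kohli et al.~\cite{klt}. The doubling of the graph is the one used for vertex cover by Nemhauser and Trotter~\cite{nt}.

As a supplement, we shorten the proof of the deletion theorem given in~\cite{bck} by estimating the size of a single set in two ways. The count adapts the classical argument, going back to Tan~\cite{tan91a}, that an odd cycle of a stable partition excludes a stable matching; we claim no novelty over Tan's work for this part. The hardness and preference extension results of~\cite{bck} are not revisited.

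\medskip

Section~\ref{sec:prelim} collects the definitions and the two results that we use without proof. The main result is proved in Section~\ref{sec:opt}, and Section~\ref{sec:del} deals with the deletion of agents.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic notations.}

Throughout, $G=(V,E)$ is a simple graph. If it is bipartite with classes $A$ and $B$, we write $G=(A,B;E)$. For $X\subseteq E$ and $v\in V$, the edges of $X$ at $v$ form the set $X(v)$. For a real number $x$, we put $x^+\coloneqq\max\{x,0\}$.

\paragraph{Minimum cuts.}

A \emph{network} is a digraph with nonnegative arc capacities and two special nodes $s$ and $t$. A \emph{cut} is a node set $Z$ with $s\in Z$ and $t\notin Z$, and its \emph{capacity} is the total capacity of the arcs leaving $Z$. A cut of minimum capacity can be found in strongly polynomial time~\cite{ek}. Infinite capacities are allowed, as they can be replaced by a number exceeding the sum of the finite ones.

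\paragraph{Stable matchings.}

Given positive integer capacities $q(v)$, a \emph{$q$-matching} is a set $M\subseteq E$ with $|M(v)|\le q(v)$ for all $v$. A vertex where equality holds is \emph{saturated}, and $M$ is \emph{maximal} if each edge outside $M$ has a saturated end. A \emph{preference matrix} $p$ specifies a value $p_v(e)\ge 0$ for each $v\in V$ and $e\in E(v)$, larger values being better. An edge $e\in E(v)\setminus M$ is \emph{dominated at $v$} if $v$ is saturated and $p_v(e)\le p_v(m)$ for all $m\in M(v)$. We call $M$ \emph{weakly stable} if each edge outside $M$ is dominated at one or both of its ends.

\paragraph{Stable partitions.}

The following notions are needed only in Section~\ref{sec:del}. There all capacities are one, and each vertex $v$ has a strict order $>_v$ on its neighbors and itself, in which $v$ comes last. We view a matching as the permutation $\mu$ that swaps partners and fixes the unmatched vertices. An edge $uv$ \emph{blocks} $\mu$ if $v>_u\mu(u)$ and $u>_v\mu(v)$, and $\mu$ is \emph{stable} if no edge blocks it. A \emph{stable partition} is a permutation $\pi$ of $V$, mapping each vertex to a neighbor or to itself, such that
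\begin{itemize}\itemsep0em
\item[(P1)] $\pi(v)\ge_v\pi^{-1}(v)$ for every vertex $v$, and
\item[(P2)] no edge $uv$ satisfies both $v>_u\pi^{-1}(u)$ and $u>_v\pi^{-1}(v)$.
\end{itemize}

\begin{Th}[Tan~\cite{tan91a}]\label{thm:tan}
A stable partition always exists, and one can be computed in time $O(|V|^2)$.
\end{Th}

\section{Preference modifications}
\label{sec:opt}

The cost of replacing the preference matrix $p$ by $p'$ is $\cost(p')\coloneqq\sum_{v\in V}\sum_{e\in E(v)}|p'_v(e)-p_v(e)|$. We study the following problem from~\cite{bck}.

\searchprob{$\ell_1$-min-pm}
{A graph $G$ with capacities $q$, a preference matrix $p$, and a maximal $q$-matching $M$.}
{Among the preference matrices that make $M$ weakly stable, find a cheapest one.}

We denote the minimum cost by $\OPT$ and put $F\coloneqq E\setminus M$. We begin with the bipartite case.

\begin{Th}\label{thm:bip}
In bipartite graphs, \textsc{$\ell_1$-min-pm} can be solved in strongly polynomial time, by one minimum cut computation in a network with $O(|E|)$ nodes and $O(|V||E|)$ arcs.
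\end{Th}
\begin{proof}
Let $G=(A,B;E)$. For a vertex $v$ and a set $X\subseteq F$, let $f_v(X)$ be the least cost of changing the values of $v$ so that every edge of $X(v)$ is dominated at $v$. If $v$ is unsaturated, this is $0$ for $X(v)=\emptyset$ and $\infty$ otherwise. Weak stability means that, for some $X\subseteq F$, the edges of $X$ are dominated at their ends in $A$ and the edges of $F\setminus X$ at their ends in $B$. Different vertices change their values independently, so
\begin{equation}\label{eq:split}
\OPT=\min_{X\subseteq F}\Big(\sum_{a\in A}f_a(X)+\sum_{b\in B}f_b(F\setminus X)\Big).
\end{equation}
To evaluate $f_v$, consider for each level $z\ge 0$ the low matching edges and the high non-matching edges at $v$:
\[
L_v(z)\coloneqq\{m\in M(v)\mid p_v(m)\le z\},\qquad
H_v(z)\coloneqq\{e\in F(v)\mid p_v(e)>z\}.
\]

\begin{Claim}\label{cl:level}
If $v$ is saturated, then $\displaystyle f_v(X)=\int_0^\infty\min\big\{|L_v(z)|,\,|H_v(z)\cap X|\big\}\,dz$.
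\end{Claim}
\begin{proof}
The edges of $X(v)$ are all dominated at $v$ if and only if, for some threshold $\theta\ge0$, the new values are at least $\theta$ on $M(v)$ and at most $\theta$ on $X(v)$. For a fixed $\theta$, the cheapest way to achieve this is to reset to $\theta$ the values that lie on the wrong side of it. This costs
\[
\sum_{m\in M(v)}(\theta-p_v(m))^+ +\sum_{e\in X(v)}(p_v(e)-\theta)^+
=\int_0^\theta|L_v(z)|\,dz+\int_\theta^\infty|H_v(z)\cap X|\,dz,
\]
which is at least the integral in the claim. As $|L_v(z)|$ is nondecreasing and $|H_v(z)\cap X|$ is nonincreasing, equality holds for the least $\theta\ge0$ with $|L_v(\theta)|\ge|H_v(\theta)\cap X|$. This $\theta$ is either $0$ or one of the values of $v$.
\end{proof}

A \emph{gap} of $v$ is an interval $I=[z,z')$ between two consecutive distinct values of $v$; let $\delta_I\coloneqq z'-z$ be its length. The sets $L_v$ and $H_v$ are constant on each gap, and outside the gaps one of them is empty. Hence the claim reads
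\begin{equation}\label{eq:gaps}
f_v(X)=\sum_{I\text{ gap of }v}\min\big\{\delta_I|L_v(I)|,\ \delta_I|H_v(I)\cap X|\big\}.
\end{equation}

We build a network whose nodes are $s$, $t$, the elements of $F$, and a node $v_I$ for each gap $I$ of each saturated vertex $v$. The arcs are as follows, see Figure~\ref{fig:net}:
\begin{itemize}\itemsep0em
\item for a saturated $a\in A$ and a gap $I$ of $a$, an arc from $s$ to $a_I$ of capacity $\delta_I|L_a(I)|$, and an arc of capacity $\delta_I$ from $a_I$ to each $e\in H_a(I)$;
\item for an unsaturated $a\in A$, an arc of infinite capacity from $s$ to each $e\in F(a)$;
\item for $b\in B$, the same construction with $t$ in place of $s$ and all arcs reversed.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  nd/.style={draw,rounded corners,minimum size=6.5mm},
  lb/.style={fill=white,inner sep=1.5pt,font=\small}]
\node[nd] (s) at (0,0) {$s$};
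\node[nd] (g3) at (3,1.2) {$a_{[4,6)}$};
\node[nd] (g2) at (3,0) {$a_{[3,4)}$};
\node[nd] (g1) at (3,-1.2) {$a_{[1,3)}$};
\node[nd] (e2) at (6.5,0.6) {$e'$};
\node[nd] (e1) at (6.5,-1.2) {$e$};
\draw[->] (s) -- node[lb] {$4$} (g3);
\draw[->] (s) -- node[lb] {$1$} (g2);
\draw[->] (s) -- node[lb] {$2$} (g1);
\draw[->] (g3) -- node[lb] {$2$} (e2);
\draw[->] (g2) -- node[lb] {$1$} (e2);
\draw[->] (g1) -- node[lb] {$2$} (e2);
\draw[->] (g1) -- node[lb] {$2$} (e1);
\end{tikzpicture}
\caption{The arcs of a saturated vertex $a\in A$ with matching edges of values $1$ and $4$, and further edges $e$ and $e'$ of values $3$ and $6$. Dominating both $e$ and $e'$ at $a$ costs $2+1+2=5$.}
\label{fig:net}
\end{figure}

Fix $X\subseteq F$ and consider the cuts $Z$ with $F\setminus Z=X$. No arc joins two nodes of the form $v_I$, so these can be placed independently of each other. The arcs at $a_I$ contribute $\delta_I|L_a(I)|$ if $a_I\notin Z$, and $\delta_I|H_a(I)\cap X|$ if $a_I\in Z$. The arcs at $b_I$ contribute $\delta_I|L_b(I)|$ if $b_I\in Z$, and $\delta_I|H_b(I)\setminus X|$ if $b_I\notin Z$. The arcs of an unsaturated vertex $a$ or $b$ contribute $f_a(X)$ or $f_b(F\setminus X)$, respectively. By~\eqref{eq:gaps}, the least capacity of such a cut is exactly the expression minimized in~\eqref{eq:split}.

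Thus a minimum cut $Z$ has capacity $\OPT$, which is finite as $M$ is maximal, and $X=F\setminus Z$ attains the minimum in~\eqref{eq:split}. The thresholds found in the proof of Claim~\ref{cl:level}, taken for $X$ in $A$ and for $F\setminus X$ in $B$, then give an optimal preference matrix; unsaturated vertices keep their values. Finally, a vertex of degree $d$ gives rise to at most $d$ nodes and $O(d^2)$ arcs, so the network has the stated size.
\end{proof}

The general case reduces to the bipartite one at the loss of a factor of $2$.

\begin{Th}\label{thm:apx}
In arbitrary graphs, a solution of \textsc{$\ell_1$-min-pm} of cost at most $2\OPT$ can be found in strongly polynomial time.
\end{Th}
\begin{proof}
Replace each vertex $v$ by two copies $v^1$ and $v^2$, and each edge $uv$ by two copies $u^1v^2$ and $v^1u^2$. The copies inherit capacities, values and membership in $M$. This is a bipartite instance in which $v^i$ meets exactly one copy of each edge of $E(v)$. A solution to it is therefore a pair $(p^1,p^2)$ of preference matrices for $G$, where $p^i_v$ lists the values of $v^i$. Taking an optimal solution for $G$ twice is feasible, so Theorem~\ref{thm:bip} gives a solution with $\cost(p^1)+\cost(p^2)\le2\OPT$. Define
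\[
p'_v(e)\coloneqq
\begin{cases}
\max\{p^1_v(e),p^2_v(e)\}&\text{if }e\in M,\\
\min\{p^1_v(e),p^2_v(e)\}&\text{if }e\in F.
\end{cases}
\]
Each entry of $p'$ comes from $p^1$ or $p^2$, hence $\cost(p')\le\cost(p^1)+\cost(p^2)$. For $uv\in F$, the copy $u^1v^2$ is dominated at one of its ends, so $uv$ is dominated at $u$ under $p^1$ or at $v$ under $p^2$. Raising values on $M$ and lowering them on $F$ preserves domination, so $M$ is weakly stable under $p'$.
\end{proof}

Now suppose that the new values must satisfy $\ell_v(e)\le p'_v(e)\le u_v(e)$ for given bounds $0\le\ell_v(e)\le u_v(e)$, and that changing $p_v(e)$ costs $w_v(e)\ge0$ per unit. For $w\equiv1$ this is the problem \textsc{$\ell_1$-min-pmri} of~\cite{bck}, and weights depending only on $v$ give the setting of~\cite[Remark~19]{bck}.

\begin{Cor}\label{cor:bounds}
Theorems~\ref{thm:bip} and~\ref{thm:apx} remain valid with bounds and weights, and the algorithms recognize infeasible instances.
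\end{Cor}
\begin{proof}
First move each $p_v(e)$ to the nearest point of $[\ell_v(e),u_v(e)]$. This lowers the cost of all feasible solutions by the same nonnegative amount, so it suffices to solve or approximate the new instance. For $m\in M(v)$ and $e\in F(v)$, put
\[
c_v(m,z)\coloneqq
\begin{cases}
0&\text{if }z<p_v(m),\\
w_v(m)&\text{if }p_v(m)\le z<u_v(m),\\
\infty&\text{if }u_v(m)\le z,
\end{cases}
\qquad
c_v(e,z)\coloneqq
\begin{cases}
\infty&\text{if }z<\ell_v(e),\\
w_v(e)&\text{if }\ell_v(e)\le z<p_v(e),\\
0&\text{if }p_v(e)\le z.
\end{cases}
\]
Making the value of $m$ at least $\theta$ costs $\int_0^\theta c_v(m,z)\,dz$, and making the value of $e$ at most $\theta$ costs $\int_\theta^\infty c_v(e,z)\,dz$. These integrals are infinite precisely when the bounds forbid the change. The sum $\sum_{m\in M(v)}c_v(m,z)$ is nondecreasing in $z$, while $\sum_{e\in X(v)}c_v(e,z)$ is nonincreasing and eventually zero. So Claim~\ref{cl:level} and its proof hold with these two sums in place of $|L_v(z)|$ and $|H_v(z)\cap X|$, the best threshold being $0$, a value or a bound at $v$.

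Let the gaps of $v$ be delimited by all of these numbers, so that each $c_v(e,\cdot)$ is constant on each gap. For a saturated $a\in A$, give the arc from $s$ to $a_I$ capacity $\delta_I\sum_{m\in M(a)}c_a(m,I)$, and join $a_I$ to each $e\in F(a)$ by an arc of capacity $\delta_Ic_a(e,I)$. Treat $B$ symmetrically. As before, the minimum capacity of a cut is $\OPT$, where $\OPT=\infty$ signals infeasibility.

In the proof of Theorem~\ref{thm:apx}, let the copies inherit the bounds and weights as well. Since each entry of $p'$ comes from $p^1$ or $p^2$, the matrix $p'$ obeys the bounds and the cost estimate. That proof also shows that the doubled instance is feasible if and only if the original one is.
\end{proof}

\begin{Rem}
The submodularity of $f_v$, which is the key step in~\cite[Claim~14]{bck}, was not used above. For a saturated $v$ it can be read off from~\eqref{eq:gaps}, where each term is a concave function of $|H_v(I)\cap X|$.
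\end{Rem}

\section{Vertex deletion}
\label{sec:del}

We now take unit capacities and strict preferences. Following~\cite{bck}, we say that $S\subseteq V$ is \emph{removable} when the instance induced on $V\setminus S$ has a stable matching.

\begin{Th}\label{thm:del}
Let $\pi$ be a stable partition. Choosing one vertex from each odd cycle of $\pi$ of length at least $3$ gives a smallest removable set. Such a set, together with a stable matching of the remaining instance, can be found in polynomial time.
\end{Th}
\begin{proof}
Delete the chosen vertices. Each cycle of length at least $2$ is left with an even number of consecutive vertices, and we match them in consecutive pairs. The fixed points of $\pi$ stay unmatched. Every remaining vertex $v$ is then assigned to $\pi(v)$ or $\pi^{-1}(v)$, so by (P1) it does at least as well as with $\pi^{-1}(v)$. By (P2), no edge blocks. The running time is polynomial by Theorem~\ref{thm:tan}.

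For optimality, let $k$ be the number of chosen vertices, let $S$ be any removable set, and let $\mu$ be a stable matching on $V\setminus S$. Obtain $U$ from $V$ by discarding the cycles that the permutations $\pi$ and $\mu$ have in common. These have length at most $2$ and avoid $S$, so $U$ contains $S$ and all $k$ odd cycles of length at least $3$. We estimate the size of
\[
W\coloneqq\{v\in U\setminus S\mid \mu(v)\le_v\pi^{-1}(v)\}.
\]
The set $U\setminus S$ consists of fixed points and pairs of $\mu$. Each fixed point lies in $W$, and each pair meets $W$ by (P2). Hence $2|W|\ge|U|-|S|$.

Suppose that both $v$ and $u=\pi(v)$ lie in $W$. If $u=v$, then $\mu(v)\le_v v$, so $v$ is a common fixed point of $\pi$ and $\mu$. If $u\ne v$, then $\mu(u)\le_u v$, and $\mu(v)\le_v\pi^{-1}(v)\le_v u$ by (P1). As $uv$ does not block $\mu$, we get $\mu(v)=u$, and so $\pi^{-1}(v)=u$. Thus $(u\,v)$ is a common cycle. Both cases contradict the definition of $U$, so $W$ and $\pi(W)$ are disjoint. A cycle $C\subseteq U$ of $\pi$ therefore has at most $\lfloor|C|/2\rfloor$ vertices in $W$, which gives $2|W|\le|U|-k$.

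Comparing the two estimates yields $|S|\ge k$.
\end{proof}

\end{document}
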